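\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newenvironment{proof}{\par\noindent{\em Proof:}~}{\hfill$\Box$\par\vskip 2mm}
\newenvironment{proofsk}{\par\noindent{\em Sketch of proof:}~}{\hfill$\Box$\par\vskip 2mm}
\newenvironment{proofof}[1]{\par\vskip 2mm\noindent{\em Proof of #1:}~}{\hfill$\Box$\par\vskip 2mm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\pcase}[1]{\par\vskip 2mm\noindent{\bf #1}\\}

\begin{document}

\title{Online Scheduling with a Constant Number of Reallocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to keep a feasible schedule of unit jobs with time windows while
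jobs are inserted and deleted online. Making room for a new job may require
moving earlier ones, and the cost of a request is the number of jobs so
reallocated. The instance is promised to stay feasible even if every job is
stretched to length $\gamma$.

Bender et al.\ \cite{BFFFG} achieved $O(\log^*n)$ reallocations per request for
$n$ jobs and a large constant $\gamma$, and asked whether $\gamma$ can be lowered
to $1+\eps$. We answer this question in their model, where windows have integer
endpoints, and we remove the dependence on $n$. For $\gamma=1+\eps$ and any number
of machines, a deterministic algorithm makes $O(\eps^{-2}\log^4(1/\eps))$
reallocations per request in the worst case. At least $\Omega(1/\eps)$ are
necessary.

For $\gamma\ge66$ we need only two reallocations per insertion and none per
deletion. We also prove that one reallocation per insertion is not enough for
any constant $\gamma$, which disproves a conjecture of Lim, Gilbert and
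Lim \cite{LGL}.

\vskip 3mm\noindent
{\bf Classification:} Online algorithms, scheduling
\end{abstract}

\section{Introduction and motivation}

Many shared resources are handed out in time slots of equal length: frames of a
radio channel, quanta of a processor, appointments at a clinic. A client names a
window in which it can be served and receives one slot of that window. Bookings
are made and cancelled in an unpredictable order, so a new client may find its
whole window taken although a schedule for everybody exists. Some earlier
clients must then be moved. Each of them has to be notified and has to change
its plans, so the number of moves is the natural measure of cost.

In a tight schedule one booking can displace everybody. For example, let job $i$
accept the slots $i$ and $i+1$, for $i=1,\ldots,n$. A further job that insists on
slot $1$ pushes all of them to the right. If it is replaced by a job that
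insists on slot $n+1$, they all return. One therefore assumes some slack: the
instance is {\em $\gamma$-underallocated} if it would remain feasible with jobs
of length $\gamma$.

The problem was introduced by Bender, Farach-Colton, Fekete, Fineman and Gilbert
\cite{BFFFG}. For a sufficiently large constant $\gamma$, their algorithm makes
$O(\min\{\log^*n,\log^*\Delta\})$ reallocations per request, where $\Delta$ is the
length of the longest window. To our knowledge this has remained the best bound
for windows of arbitrary lengths. They asked whether $\gamma=1+\eps$ can be
handled. Lim, Gilbert and Lim \cite{LGL} pointed out that the optimality of the
$\log^*$ bound was unclear. They proposed an algorithm for aligned,
$2$-underallocated instances and conjectured that it makes at most one
reallocation per insertion.

We show that for every fixed $\gamma>1$ a constant number of reallocations
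suffices in the worst case (Theorem~\ref{thm:main}). For large $\gamma$ the
optimal constant is exactly two (Theorems~\ref{thm:two} and~\ref{thm:one}). For
$\gamma=1+\eps$ it lies between $\Omega(1/\eps)$ (Theorem~\ref{thm:eps}) and
$O(\eps^{-2}\log^4(1/\eps))$. The longer proofs are given in full in the Appendix.

\section{Problem definition}

Time consists of {\em slots} $0,1,2,\ldots$. A {\em job} $j$ has an integer
{\em release time} $r_j$ and an integer {\em deadline} $d_j$. Its {\em window} is
$[r_j,d_j)$, of length $w_j=d_j-r_j$. A {\em schedule} on $m$ machines gives every
job a machine and a slot of its window, and no two jobs get the same pair.
Starting with no jobs, the algorithm serves requests of two kinds:

\begin{itemize}
\item[{\bf A)}] {\bf insertion} of a job with a given window.\\
The algorithm must output a schedule of the old jobs together with the new one.
\item[{\bf B)}] {\bf deletion} of a given job.\\
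The algorithm must output a schedule of the remaining jobs.
\end{itemize}

A job is {\em reallocated} if it is present before and after the request and its
slot or machine changes. We are interested in the largest number of
reallocations caused by a single request, given that the instance is always
$\gamma$-underallocated. Running time is not part of the cost. Unlike
\cite{BFFFG}, we give no separate bound on changes of machine.

The machines can be eliminated at once. Give slot $t$ of machine
$i\in\{0,\ldots,m-1\}$ the number $mt+i$, so that a window $[r,d)$ becomes
$[mr,md)$. For an interval $I$ of slots, let $N(I)$ be the number of jobs whose
windows are contained in $I$. Call the instance {\em $\gamma$-sparse} if
$N(I)\le|I|/\gamma$ for all $I$. In a $\gamma$-underallocated instance, the
stretched jobs counted by $N(I)$ share at most $|I|$ units of machine time, so the
instance is $\gamma$-sparse. Our algorithms use only sparsity, and we describe
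them for one machine.

An interval is {\em aligned} if its length is a power of two that divides its
left end. Intervals may reach below $0$; this does not affect our bounds on $N$,
because then $N(I)\le N([0,|I|))$. Logarithms are binary.

The model of \cite{LGL} allows real endpoints and real starting times. For one
machine and windows of one common length, that paper achieves
$O(\eps^{-1}\log(1/\eps))$ reallocations at $\gamma=1+\eps$. For windows of
different lengths it shows that $\Omega(n)$ are needed when $\gamma<4/3$. Thus the
integer endpoints of \cite{BFFFG} are essential when $\gamma$ is close to $1$.
Corollary~\ref{cor:real} states what our results give for real endpoints. The
problem is also a special case of online matching with reassignments. The
amortized bounds of \cite{GKS,BHR} for general bipartite graphs assume that jobs
never leave.

Our approach comes from a different reallocation problem. Fori\v{s}ek et al.\
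\cite{F+07} allocate subtrees of a code tree with $O(1)$ amortized
reallocations. A fully sorted layout is too expensive there. They keep only the
{\em black} items sorted and let a few {\em white} items sit in the gaps, under
invariants which guarantee that a free place exists. We use this idea, though
none of their lemmas. From \cite{BFFFG} we take the rule that a job reserves two
slots and that shorter windows have priority. In \cite{BFFFG} the reservations
are spread evenly over the window. We keep them contiguous, and this is what
removes the $\log^*$ factor. Other borrowed tools are credited where they appear.

\section{The algorithm}

A natural schedule is the sorted one: take the jobs in the order of their
deadlines, and give each the first free slot of its window. Its weakness is that
one new job may shift a job with a later deadline, which shifts another one, and
so on through windows of all lengths.

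We shall keep the sorted order but allow it to {\em forget} jobs. A job is
forgotten once many jobs with later deadlines have gathered near it, and from
then on it shifts nobody. As a consequence, a later job may be sent to a slot
that is already in use. Such a job is {\em white}, and all other jobs are
{\em black}. We leave regular gaps in the black schedule and put the white jobs
there. The white jobs turn out to be sparse even relative to these gaps, so we
begin with an algorithm for sparse instances.

\subsection{Procedures {\sc Insert} and {\sc Delete}}\label{sec:sparse}

For a positive integer $a$, let $u(a)$ be the largest power of two dividing $a$.
The {\em place} of $a$ is the interval $[a,a+u(a))$; these intervals are familiar
from Fenwick trees \cite{Fen}. Every window of at least two slots contains a
place. Take the longest one (the leftmost in case of a tie) and call its first
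slot the {\em anchor} of the window. Places of length $2u$ start at distances
$4u$. Hence a window with anchor $a$ is shorter than $6u(a)$, and it is contained in
\begin{equation}\label{eq:anchor}
[\,a-5u(a),\ a+6u(a)\,).
\end{equation}

In the rest of this subsection the instance is $66$-sparse. Let $n_a$ be the
number of jobs with anchor $a$, and call $[a,a+2n_a)$ the {\em run} of $a$. By
(\ref{eq:anchor}), $n_a\le11u(a)/66$, so the run lies inside the place. A partial
schedule is a {\em valid situation} if it satisfies two invariants:

\begin{itemize}
\item[{\bf P1:}] Every scheduled job lies in the place of its anchor.
\item[{\bf P2:}] No job with anchor $a$ lies in the run of an anchor $a'>a$.
\end{itemize}

The numbers $n_a$ also count the jobs that are not scheduled at the moment. In a
valid situation such a job can always be scheduled without disturbing the others:

\begin{lemma}\label{lem:free}
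Suppose that in a valid situation a job with anchor $a$ is unscheduled. Then the
run of $a$ contains a free slot that belongs to no run of an anchor $a'>a$.
\end{lemma}
\begin{proof}
Let $\rho=2n_a$. If $a<a'<a+\rho$, then $a'$ is inside the place of $a$, so
$u(a')\le a'-a<\rho$. By (\ref{eq:anchor}), all windows with such anchors lie in
$[a-4\rho,a+7\rho)$, and so there are at most $11\rho/66=\rho/6$ of these jobs.
Each occupies at most one slot and adds two slots to a run. Together they rule
out at most $\rho/2$ slots.

Anchors $a'\ge a+\rho$ rule out no slot of the run, by {\bf P1}. Neither do
anchors smaller than $a$, by {\bf P2}. Jobs with anchor $a$ occupy at most
$\rho/2-1$ slots. At least one slot remains.
\end{proof}

\begin{algorithm}[htb]
\caption{Procedure {\sc Insert}: adds a job $j$ with anchor $a$.}
\begin{algorithmic}[1]
\State increase $n_a$, so that the run of $a$ gains two slots
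\State unschedule the jobs in these two slots whose anchors are smaller than $a$
\For{$j$ and each job just unscheduled}
  \State put the job on a slot given by Lemma~\ref{lem:free}
\EndFor
\end{algorithmic}
\end{algorithm}

Procedure {\sc Delete} only removes the job and decreases its $n_a$.

\begin{theorem}\label{thm:two}
On $66$-sparse instances, {\sc Insert} and {\sc Delete} maintain a schedule with
at most two reallocations per insertion and none per deletion.
\end{theorem}
\begin{proof}
Line 1 can violate {\bf P2} only in the two new slots, and line 2 repairs this.
Each placement in line 4 preserves both invariants. A deletion shortens a run,
which violates neither. By {\bf P1}, every job is inside its window.
\end{proof}

\subsection{Procedure {\sc Trim}}

From now on the instance is $(1+\eps)$-sparse, where $0<\eps\le1/2$. Let $K$ be
the least power of two with $K\ge64/\eps$, and put
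$$L=256K,\qquad G=256L\log^2K.$$
The slots divisible by $K$ are {\em white} and the others are {\em black}. We
number the black slots consecutively. In what follows, slots and intervals refer
to this numbering unless we say otherwise. Procedure {\sc Trim} replaces each
window by a part of it, in three stages.

\begin{enumerate}
\item Keep only the black slots of the window. There is at least one, since the
window has at least two slots.
\item If the length $w$ is now at least $2K$, let $v$ be the largest power of two
with $v\le w/K$. Round the release time up to a multiple of $v$, and round the
deadline down to an odd multiple of $v$.
\item Give {\em ranks} $1,2,\ldots$ to the jobs whose windows now have the same
anchor $a$. If the rank $k$ of a job satisfies $2Kk\le u(a)$, {\em shorten} its
window to $[a,a+p)$, where $p$ is the least power of two with $p\ge Kk$. Windows of
length one stay as they are.
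\end{enumerate}

A new job gets the next unused rank of its anchor. When a job is deleted, the job
of the highest rank with that anchor takes over its rank. So a request changes
the trimmed window of at most one other job.

\begin{lemma}\label{lem:trim}
The trimmed instance has the following properties.
\begin{itemize}
\item[{\bf R1:}] $N(I)\le|I|$ for all $I$, and $N(I)\le(1-4/K)|I|$ if $|I|\ge K$.
\item[{\bf R2:}] Both ends of a window $[r,d)$ of length $w$ are multiples of a
power of two larger than $w/(2K)$. If $w\ge2K$, then $u(d)\le w$.
\item[{\bf R3:}] A window of length $w$ contains the windows of at least $w/(24K)$
jobs, each of length at least $w/12$.
\end{itemize}
\end{lemma}

In the description and analysis of the algorithm, $r_j,d_j,w_j$ and $N$ now refer
to the trimmed instance.

\subsection{Procedure {\sc Update}}

Let $A$ be a set of jobs. Put them one after another on the first free slot at or
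after their release times, and let $\Occ(A)$ be the set of slots used. Let
$\nxt(A,f)$ be the first slot at or after $r_f$ that is not in $\Occ(A)$. This is
the classical parking process \cite{KW}, and the following facts are standard.

\begin{obs}\label{obs:park}
\begin{itemize}
\item[(a)] If $p<q$ and $[p,q)\subseteq\Occ(A)$, then for some $s\le p$ at least
$q-s$ jobs of $A$ are released in $[s,q)$.
\item[(b)] A slot $z$ is in $\Occ(A)$ if and only if, for some $s\le z$, at least
$z-s+1$ jobs of $A$ are released in $[s,z]$. In particular, $\Occ(A)$ does not
depend on the order of the jobs.
\item[(c)] For $f\notin A$ we have $\Occ(A\cup\{f\})=\Occ(A)\cup\{\nxt(A,f)\}$.
\end{itemize}
\end{obs}
\begin{proof}
For (a), extend $[p,q)$ to the left as long as the slots are used. The jobs in
the resulting interval were released in it. This also gives one direction of (b).
For the other, if $z$ is free, then all jobs released in $[s,z]$ lie in $[s,z)$.
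For (c), put $f$ last.
\end{proof}

We now specify when a job is forgotten. A {\em cell} is an aligned interval of
$L$ slots. Split every slot into $66$ subslots. By {\bf R1}, the trimmed instance
is $66$-sparse on the subslots. We simulate {\sc Insert} and {\sc Delete} on it,
handling a change of window as a deletion and an insertion, and performing
deletions first. The subslot given to $j$ is its {\em home}. The {\em cell of $j$}
is the cell containing its home, and the {\em index} $i(j)\in[0,66L)$ is the
position of the home in that cell. Thus the window of a job meets its cell, jobs
of one cell have distinct indices, and a request changes $O(1)$ homes. Homes
serve only for bookkeeping.

For an aligned interval $U$ of length $D\ge L$, let $U^+$ be $U$ extended by $D$
slots on each side. The {\em counter} $n_U$ is the number of jobs whose windows
lie in $U^+$ and have length at least $D/(2K)$. It is distributed among the cells
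of $U$ as {\em marks}. If $c$ is the $k$-th cell of $U$, where $0\le k<D/L$, we put
$$\mu_D(c)=\max\{0,\lfloor(n_U-k)L/D\rfloor\},\qquad
T_D(c)=\mu_L(c)+\mu_{2L}(c)+\mu_{4L}(c)+\cdots+\mu_D(c).$$
A unit change of $n_U$ changes the marks of at most one cell, and only by one.
Since $\mu_D(c)\ge\lfloor n_UL/D\rfloor-1$, we also have
\begin{equation}\label{eq:marks}
\mu_D(c)\le n_UL/D,\qquad\mbox{and}\qquad
\mu_D(c)\ge n_UL/(3D)\ \mbox{ if }\ n_U\ge2D/L.
\end{equation}
Let $t_D(c)$ be the right end of the half-open interval $U^+$. It is a multiple of
$D$. For $c=[x,x+L)$ it satisfies $x+L+D\le t_D(c)\le x+2D$, so it increases with
$D$. We put $t_\infty(c)=\infty$.

\begin{definition}
Let $c$ be the cell of $j$. The {\em expiry time} of $j$ is $\tau_j=t_D(c)$, where
$D$ is the least power of two with $D\ge\max\{L,w_j\}$ and $T_D(c)\ge G+i(j)$. If
there is no such $D$, then $\tau_j=\infty$.
\end{definition}

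The window of $j$ meets $c$ and has length at most $D$, so $r_j>x-D$ and
$d_j<x+L+D$. This gives:

\begin{obs}\label{obs:expiry}
We have $\tau_j>d_j$. If $\tau_j$ is finite, it is a multiple of a power of two
larger than $(\tau_j-r_j)/3$.
\end{obs}

The {\em class} $C_d$ consists of the jobs with deadline $d$. The jobs
{\em remembered} at time $d$, and the slots offered to $C_d$, are
$$M_d=\{j: d_j<d<\tau_j\},\qquad Z_d=\Occ(M_d\cup C_d)\setminus\Occ(M_d).$$
Every job holds a {\em claim} to one slot, and the claims determine the colors:

\begin{itemize}
\item[{\bf P3:}] The claims of $C_d$ form a bijection onto $Z_d$, and no job claims
a slot before its release time.
\item[{\bf C:}] A job is {\em black} if no job with an earlier deadline claims the
same slot. Otherwise it is {\em white}.
\end{itemize}

Claims satisfying {\bf P3} always exist: run the parking process on $M_d$ and then
on $C_d$. Every claim lies in the window of its job. Indeed, if $Z_d$ contained a
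slot $z\ge d$, Observation~\ref{obs:park}(b) would give an $s<d$ with
$N([s,d))>d-s$, contrary to {\bf R1}.

\begin{lemma}\label{lem:white}
Give each white job the white slots of its original window, and number the white
slots consecutively. These windows are nonempty and form a $66$-sparse instance.
\end{lemma}
\begin{proofsk}
A slot can be claimed again only after a job nearby has expired. A job expires
only if its cell has at least $G$ marks. A cell has $O(L\log K)$ marks on average,
and the number of marks has an exponential tail, so only a fraction $K^{-7}$ of
the cells qualify. The complete proof is in the Appendix.
\end{proofsk}

A {\em plan} consists of a set of jobs, with their trimmed windows and homes, and
of values of the counters. It determines the expiry times and the sets $Z_d$.
Procedure {\sc Update} passes from the old plan to the new one by
{\em elementary steps}. Such a step adds one job, drops one job, or changes one
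counter by one. During the procedure the counters need not equal the true counts.
After every step we restore {\bf P3}, changing as few claims as possible.

\begin{algorithm}[htb]
\caption{Procedure {\sc Update}: serves one request.}
\begin{algorithmic}[1]
\State compute the new trimmed instance, the new homes and the new true counts
\State drop, one at a time, the jobs that are deleted or get a new window or home
\State raise the counters that are below their new values, by unit steps
\State lower the counters that are above their new values, by unit steps
\State add, one at a time, the missing jobs with their new windows and homes
\State on the white slots, {\sc Delete} the jobs that are gone or have become black
\State on the white slots, {\sc Insert} the white jobs that are not yet there
\State put every black job on the slot it claims
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
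On $(1+\eps)$-sparse instances, {\sc Update} always outputs a schedule.
\end{theorem}
\begin{proof}
After line 5 the counters are the true counts and {\bf P3} holds. By {\bf P3} and
{\bf C}, black jobs claim distinct black slots, each in its own window. In line 6
the white slots hold a subset of the old white jobs, and in line 7 a subset of the
new ones. By Lemma~\ref{lem:white}, Theorem~\ref{thm:two} applies throughout.
\end{proof}

\section{Complexity}

It remains to count the claims changed by an elementary step. We first look at a
single class.

\begin{lemma}\label{lem:repair}
Let $C$ be a set of jobs with a common deadline. Suppose that $C$ can be scheduled
on each of two sets of $|C|$ slots, which differ by exchanging the slots $y<y'$.
Then any schedule on either set can be turned into a schedule on the other by
moving at most $1+\nu$ jobs, where $\nu$ is the number of distinct release times of
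$C$ in $(y,y']$.
\end{lemma}
\begin{proof}
If $y$ is given up, move its job to $y'$. If $y'$ is given up, take its job $e$ in
hand. If $r_e\le y$, put $e$ on $y$. Otherwise all slots of the new set from $r_e$
on are occupied. There are enough of them for all jobs released at $r_e$ or later,
including $e$, so one of them holds a job released before $r_e$. Put $e$ there,
take that job in hand, and repeat. The release time of the job in hand starts at
$y'$ or less and strictly decreases.
\end{proof}

Fix an elementary step that changes the jobs or the marks of some cell $c$; other
steps change no claims. Of the two plans involved, call {\em upper} the one with
the additional job or with the smaller counter, and call the other {\em lower}.
We write $M_d,Z_d$ for the lower plan and $M'_d,Z'_d$ for the upper plan. Then
$M_d\subseteq M'_d$, and we call a job of $M'_d\setminus M_d$ {\em extra} at time $d$.

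There is at most one extra job at any time, and it belongs to $c$. This is clear
if the step adds or drops a job. Suppose that it changes a counter. No job of $c$
expires before $t_L(c)$. For $t_D(c)\le d<t_{2D}(c)$, a job $f$ of $c$ has expired by
time $d$ exactly if $D\ge w_f$ and $T_D(c)\ge G+i(f)$. So an extra job satisfies
\begin{equation}\label{eq:index}
T_D(c)=G+i(f)-1
\end{equation}
in the upper plan, and this determines its index.

If $f$ is extra at time $d$, the class $C_d$ is the same in both plans. Put
$$y_d=\nxt(M_d,f),\qquad y'_d=\nxt(M_d\cup C_d,f),$$
so that $y_d\le y'_d$. Call $d$ {\em affected} if $y_d<y'_d$. By
Observation~\ref{obs:park}(c), $Z'_d$ then arises from $Z_d$ by exchanging $y_d$ for
$y'_d$. For every other $d$ we have $Z'_d=Z_d$, except for the deadline of an added
or dropped job.

A job $e\in C_d$ is {\em exposed} if $d$ is affected and $r_e\le y'_d$. Every
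affected class contains an exposed job, since one of its jobs claims $y_d$ in the
lower plan. The {\em scale} of a job $e$ is $g=\lfloor\log w_e\rfloor$. A {\em group}
consists of the jobs with the same $g$ and the same $\lfloor d_e/2^g\rfloor$.
Property {\bf R2} gives:

\begin{obs}\label{obs:group}
The jobs of a group have $O(K)$ distinct deadlines and $O(K)$ distinct release
times. A class meets $O(\log K)$ groups.
\end{obs}

\begin{lemma}\label{lem:groups}
In an elementary step, $O(K\log^3K)$ groups contain an exposed job.
\end{lemma}
\begin{proofsk}
An exposed job is either close to $c$, compared with the length of its window, or
it is joined to $c$ by a long stretch of used slots. In both cases many jobs with
long windows have their deadlines inside its window: by {\bf R3} in the first
case and by {\bf R1} in the second. These jobs put marks on $c$, and each mark
accounts for $O(\log K)$ groups. After $G+66L$ marks the jobs of $c$ expire. The
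complete proof is in the Appendix.
\end{proofsk}

\begin{lemma}\label{lem:step}
An elementary step changes $O(K^2\log^3K)$ claims.
\end{lemma}
\begin{proof}
If the step adds a job $f$, then $Z_{d_f}$ gains one slot, and $f$ can claim it. If
the step drops $f$, the other jobs of its class undergo at most one exchange of
slots. This costs $O(K\log K)$ by Lemma~\ref{lem:repair} and
Observation~\ref{obs:group}.

By Lemma~\ref{lem:groups} and Observation~\ref{obs:group}, there are
$O(K^2\log^3K)$ affected classes. The same bound holds for the number of pairs
$(r,g)$ formed by the release time and the scale of an exposed job. Fix such a
pair. In view of Lemma~\ref{lem:repair}, it suffices to show that at most three
affected deadlines $d\in[r+2^g,r+2^{g+1})$ satisfy $y_d<r\le y'_d$.

Let $d<d'$ be two such deadlines. We claim that, in one of the two plans, a job
released before $r$ expires in $(d,d']$. Suppose not, and let $f$ be extra at time
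$d$. Since $r_f\le y_d<r$, the job $f$ is still extra at time $d'$. All jobs of
$M_d\cup C_d$ released before $r$ belong to $M_{d'}$. From $y'_d\ge r$ we get
$[r_f,r)\subseteq\Occ(M_d\cup C_d)$, and then $[r_f,r)\subseteq\Occ(M_{d'})$ by
Observation~\ref{obs:park}(b). Hence $y_{d'}\ge r$, a contradiction.

The expiry time just found lies in the open interval $(r+2^g,r+2^{g+1})$. By
Observation~\ref{obs:expiry}, it is a multiple of $2^{g-1}$. The interval contains
at most two such multiples, so there are at most three deadlines.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$. On $(1+\eps)$-underallocated instances with any number of
machines, the deterministic procedure {\sc Update} maintains a schedule and makes
$O(\eps^{-2}\log^4(1/\eps))$ reallocations in every request.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{thm:correct}. A window of length $w$ is counted in
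$n_U$ only if $w/3\le|U|\le2Kw$, and for at most three intervals $U$ of each length.
As $K\ge64$, it contributes to at most $6\log K$ counters. A request changes $O(1)$
windows and homes, so it takes $O(\log K)$ elementary steps. By
Lemma~\ref{lem:step}, they change $X=O(K^2\log^4K)$ claims in total.

These changes concern at most $2X$ slots. A job whose claim was never changed can
change its color only if it is the old or the new first claimant of one of these
slots. So $O(X)$ jobs change their claim or color. Each call of {\sc Insert} in
line 7 moves at most two further jobs. Finally, $K=O(1/\eps)$.
\end{proof}

\begin{corollary}\label{cor:real}
Let the windows have real endpoints, and let the number of machines be arbitrary.
If $\gamma\ge3$, then $O(1)$ reallocations per request suffice. If $\gamma\ge67$, then
two per insertion and none per deletion suffice.
\end{corollary}
\begin{proof}
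Replace each window by the whole slots it contains. In the stretched schedule,
every job covers at least $\lfloor\gamma\rfloor-1$ whole slots of its machine. So the
new instance is $(\lfloor\gamma\rfloor-1)$-sparse, and only sparsity was used above.
\end{proof}

\section{Lower bounds}

We first show that no amount of slack reduces the two reallocations of
Theorem~\ref{thm:two} to one. The proof runs the halving adversary of Azar, Naor
and Rom \cite{ANR} repeatedly, in ever denser parts of the schedule.

\begin{theorem}\label{thm:one}
For every $\gamma$ and every deterministic algorithm on one machine, there is a
$\gamma$-underallocated sequence of insertions with aligned windows in which some
insertion causes at least two reallocations. This holds even if jobs may start at
real times.
\end{theorem}
\begin{proof}
We may assume that $\gamma$ is a power of two. Put $h=4\gamma$, $\eta=2^{-h-1}$ and
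$R=1/\eta+1$. Say that a job is in an interval if it starts there. The
{\em density} of an interval of slots is the number of jobs in it divided by its
length, and it never exceeds $1$. Suppose that the algorithm makes at most one
reallocation per insertion.

The adversary plays $R$ rounds. A round begins with an aligned interval $I$ of some
density $\rho$; the first one has length $2\gamma\cdot2^{hR}$. Divide $I$ into $2^h$
equal {\em blocks}, and put $I_0=I$. For $i=0,\ldots,h-1$, insert $|I_i|/(2\gamma)$
jobs with window $I_i$, and then let $I_{i+1}$ be a half of $I_i$ containing the
most jobs of this round. The round is stopped as soon as some block has density
at least $\rho+\eta$. The next round begins with that block.

Over the whole sequence, at most one window of each length is used. Hence every
aligned interval $V$ has $N(V)\le|V|/\gamma$. Taking the jobs by increasing window
length, we can give each its own aligned interval of length $\gamma$. So the
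sequence is $\gamma$-underallocated.

Suppose that a round is never stopped. Then the density of $I$ stays below
$\rho+\eta$. Each insertion brings one job into $I$ and takes at most one out, so
the number of jobs in $I$ never decreases. It increases whenever a job of this
round is reallocated, because that job cannot leave $I$. So there are fewer than
$\eta|I|$ such reallocations. Let $b_i$ of them occur during the insertions with
window $I_i$, and let $a_i$ jobs of this round be in $I_i$ when $I_i$ is chosen.
Then $a_{i+1}\ge(a_i+|I_i|/(2\gamma)-b_i)/2$, and therefore
$$\frac{a_h}{|I_h|}\ \ge\ \frac h{2\gamma}-\sum_{i<h}\frac{b_i}{|I_i|}
\ \ge\ 2-\eta2^h\ >\ 1,$$
which is impossible. Thus every round raises the density by at least $\eta$, and
after $R$ rounds it exceeds $1$, a contradiction.
\end{proof}

The second bound is a version of the example from the introduction.

\begin{theorem}\label{thm:eps}
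On $(1+\eps)$-underallocated instances with one machine, every algorithm needs
$\Omega(1/\eps)$ reallocations per request as $\eps\to0$, even on average and even
if it knows the requests in advance.
\end{theorem}
\begin{proof}
Let $k=\lfloor1/\eps\rfloor-2$, and insert $k$ permanent jobs with windows $[i,i+4)$
for $0\le i<k$. Then alternate between two further jobs with window $[0,4)$ and two
further jobs with window $[k-1,k+3)$. One switch takes two deletions and two
insertions. In the first state, the stretched job $i$ can run in
$[(i+2)(1+\eps),(i+3)(1+\eps))$, after the two further jobs. The second state is
symmetric. So the instance is always $(1+\eps)$-underallocated.

Let $4\le z\le k-1$. The number of permanent jobs before slot $z$ is at most $z-2$
in the first state and at least $z-1$ in the second. So in every switch a
permanent job crosses each of these $k-4$ boundaries. One job crosses at most
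three of them, so a switch costs at least $(k-4)/3$ reallocations.
\end{proof}

\section{Conclusion}

Unit jobs with arbitrary integer windows can be kept scheduled with a constant
number of reallocations per request, deterministically and in the worst case, for
every fixed slack $\gamma>1$. The previous bound was $O(\log^*n)$ and required a
large $\gamma$. For $\gamma\ge66$ the optimal number of reallocations is exactly two.

We have not determined the exact dependence on $\eps$: our bounds differ by a
factor of roughly $1/\eps$. For real endpoints on one machine, the threshold for
constant cost lies between $\gamma=4/3$ and $\gamma=3$. The question of
\cite{BFFFG} about jobs of different lengths is not addressed here.

\newpage
\section*{Appendix}

Here we prove Lemmas~\ref{lem:trim}, \ref{lem:white} and~\ref{lem:groups}. We start
with the properties of the trimmed instance.

\begin{proofof}{Lemma~\ref{lem:trim}}

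\noindent{\bf R1:} Let $I$ consist of $\ell$ black slots. We follow $N(I)$ through
the three stages.

After stage 1, the jobs counted by $N(I)$ have their original windows in one
interval with $\ell$ black slots. Such an interval has at most $\ell/(K-1)+1$ white
slots, so its length is less than $(1+\eps)(\ell+1)$. Hence $N(I)\le\ell$. For
$\ell\ge K$ we also get $N(I)\le(1+3/K)\ell/(1+\eps)$.

Stage 2 removes fewer than $3v\le3w/K$ slots from a window of length $w\ge2K$, so
it leaves at least $w/2\ge K$. Shortened windows also have at least $K$ slots.
Thus nothing changes for $\ell<K$, and we assume $\ell\ge K$. If a rounded window
lies in $I$, then $w\le2\ell$ and $v\le2\ell/K$. Before rounding, the window
exceeded $I$ by at most $2\ell/K$ slots on the left and $4\ell/K$ on the right. So
after stage 2,
$$N(I)\le\frac{(1+3/K)(1+6/K)}{1+\eps}\,\ell\le(1-\eps/2+10/K)\,\ell.$$

Consider the jobs that enter the count in stage 3. Their anchors lie in $I$, and
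their previous windows were not contained in $I$. Fix a power of two $u<\ell$.
Anchors with $u(a)=u$ are at least $2u$ apart, so by (\ref{eq:anchor}) at most three
near each end of $I$ are involved. Each has at most $u/(2K)$ shortened jobs. Summing
over $u$ gives at most $6\ell/K$ jobs. At most one $a\in I$ has $u(a)\ge\ell$, and at
most $\ell/K$ of its shortened windows fit into $I$. Altogether
$N(I)\le(1-\eps/2+17/K)\ell$, which suffices because $\eps/2\ge32/K$.

\vskip 2mm\noindent{\bf R2:} A shortened window has length $p\le u(a)/2$, so both ends
are multiples of $p$, and $u(d)=p$. A window that is rounded but not shortened has
both ends divisible by $v=u(d)$, and its final length $w$ satisfies
$w/(2K)<v\le w$. Any other window has $w<2K$, and the power $1$ will do.

\vskip 2mm\noindent{\bf R3:} If $w\le24K$, the window itself suffices. If the job has
rank $k$ and is shortened to length $p<2Kk$, take the jobs of its anchor with ranks
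in $(k/2,k]$. There are at least $k/2>p/(4K)$ of them. Their windows lie in
$[a,a+p)$ and are longer than $p/4$.

It remains to consider an unshortened job with $w>24K$. Its anchor $a$ has
$u=u(a)>w/6>4K$, and its rank exceeds $u/(2K)$. So all ranks in $(u/(4K),u/(2K)]$ are
in use. These $u/(4K)>w/(24K)$ jobs have the window $[a,a+u/2)$, which lies in the
given window and is longer than $w/12$.
\end{proofof}

The next lemma says that few cells have many marks. Its proof is the stopping
argument of John and Nirenberg \cite{JN}.

\begin{lemma}\label{lem:tail}
Suppose that the counters are the true counts, and let $V$ be an aligned interval
of length at least $L$. At most a fraction $K^{-7}$ of the cells $c$ of $V$ have
$T_{|V|}(c)\ge G$.
\end{lemma}
\begin{proof}
In this proof, $U$ and $U'$ range over aligned intervals of length at least $L$. Put
$$\lambda_U=n_UL/|U|,\qquad S_V(c)=\sum_{c\subseteq U\subseteq V}\lambda_U,\qquad
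B=36L\log K.$$
A job counted by some $n_U$ with $U\subseteq V$ has its window in $V^+$. By {\bf R1}
there are at most $3|V|$ such jobs. Each contributes to at most $6\log K$ counters,
as computed in the proof of Theorem~\ref{thm:main}. So the average of $S_V$ over
the cells of $V$ is $(L/|V|)\sum_{U\subseteq V}n_U\le B/2$.

We show by induction on $k$ that, for every $V$, at most a fraction $2^{-k}$ of its
cells have $S_V(c)\ge kB$. The case $k=0$ is trivial. For $k\ge1$, consider the maximal
intervals $U\subseteq V$ with $\sum_{U\subseteq U'\subseteq V}\lambda_{U'}\ge B$. They
are disjoint. All their cells have $S_V(c)\ge B$, so they cover at most half of $V$. A
cell with $S_V(c)\ge kB$ lies in one such $U$. By maximality, the intervals strictly
containing $U$ contribute less than $B$ to $S_V(c)$, so $S_U(c)\ge(k-1)B$. Applying
the induction hypothesis to each $U$ completes the step.

By (\ref{eq:marks}), $T_{|V|}(c)\le S_V(c)$. Since $G\ge7B\log K$, the lemma follows
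with $k=7\log K$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:white}}
Let $I=[p,q)$ be a nonempty interval of black slots. We first show that at most
$|I|/(132K)$ white jobs have their trimmed windows in $I$.

Let a set $A$, initially empty, evolve as follows. For $t=1,2,\ldots$, first remove
the jobs with expiry time $t$, one at a time, which leaves $A=M_t$. Then add $C_t$.
The addition enlarges $\Occ(A)$ by $Z_t$. By Observation~\ref{obs:park}(c), each
removal frees exactly one slot. So a slot claimed by $k$ classes with deadlines at
most $q$ has been freed at least $k-1$ times by time $q$. It therefore suffices to
count the jobs $f$ with $\tau_f\le q$ whose removal frees a slot $z\in I$.

Just before such a removal, $[r_f,z]\subseteq\Occ(A)$, and all deadlines in $A$ are at
most $q$. Observation~\ref{obs:park}(a) gives an $s\le r_f$ with $N([s,q))\ge z+1-s$.
By {\bf R1}, either $q-s<K$ or $4(q-s)/K\le q-z-1<|I|$. In both cases
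$q-r_f\le K|I|$.

Let $c=[x,x+L)$ be the cell of $f$, and let $\tau_f=t_D(c)$. Then
$x>r_f-L\ge q-2L|I|$ and $x+L+D\le\tau_f\le q$. Let $F$ be the power of two with
$2L|I|\le F<4L|I|$. We get $D<F$, so $T_F(c)\ge G$. Moreover, $c$ lies in
$[q-F,q)$, which meets at most two aligned intervals of length $F$. These contain
at most $132F$ subslots, and distinct jobs have distinct homes. By
Lemma~\ref{lem:tail}, the number of jobs $f$ is at most
$$132F\cdot K^{-7}\ \le\ 528\cdot256\,|I|\,K^{-6}\ \le\ |I|/(132K),$$
where we used $K\ge64$.

In particular, the trimmed window of a white job has at least $132K$ slots, so its
original window contains a white slot. Now take $\ell\ge1$ consecutive white slots.
The white jobs whose white slots are all among these have their original windows
in one interval with at most $(\ell+1)K\le2\ell K$ black slots. So there are at most
$2\ell K/(132K)=\ell/66$ of them.
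\end{proofof}

Finally, we count the groups with exposed jobs. Fix an elementary step with cell
$c=[x,x+L)$. Counters and marks below are those of the upper plan. Let $J$ be the
old trimmed instance if the step belongs to line 2 or 3 of {\sc Update}, and the new
one if it belongs to line 4 or 5. Then $J$ satisfies {\bf R1}--{\bf R3} and contains
the jobs of both plans, and every counter is at least the true count for $J$.

Let $e$ be an exposed job with window $[r,d)$, and let $f$ be extra at time $d$. There
is an $s\le\min\{r,r_f\}$ such that
\begin{equation}\label{eq:busy}
\mbox{at least $r-s$ jobs of $J$ with deadlines at most $d$ are released in $[s,r)$.}
\end{equation}
Indeed, if $r\le r_f$, take $s=r$. Otherwise $r\le y'_d$ gives
$[r_f,r)\subseteq\Occ(M_d\cup C_d)$, and Observation~\ref{obs:park}(a) applies.

Fix such an $s$, and let $D(e)$ be the least power of two that is at least
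$\max\{L,d-s\}$. The interval $[s,d)$ contains the windows of $e$ and $f$. Hence
$D(e)\ge\max\{w_e,w_f\}$, and $[s,d)$ meets $c$. It follows that $[s,d)\subseteq U^+$,
where $U$ is the aligned interval of length $D(e)$ containing $c$. A {\em witness}
of $e$ is a job of $J$ that contributes to the true count for $U$ and has its
deadline in $(r,d]$.

\begin{lemma}\label{lem:witness}
If $D=D(e)>L$, then $w_e>2D/K$, and $e$ has at least $2D/L$ witnesses.
\end{lemma}
\begin{proof}
Put $E=d-s$ and $b=r-s$, so that $E=b+w_e$ and $E>D/2\ge L$. By (\ref{eq:busy}) and
{\bf R1}, $b\le(1-4/K)E$. Hence $w_e\ge4E/K>2D/K$. We have to find $2D/L=D/(128K)$
witnesses.

\pcase{Case 1: $w_e\ge E/2$}
Here $w_e>D/4$. By {\bf R3}, the window of $e$ contains the windows of more than
$D/(96K)$ jobs, each longer than $D/48\ge D/(2K)$. These jobs are witnesses.

\pcase{Case 2: $b>E/2$}
Put $k=\lfloor2b/K\rfloor$. Since $b\ge K$, property {\bf R1} gives
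$$N([s,r+k))\le(1-4/K)(b+k)\le b-2b/K.$$
So at least $2b/K>D/(2K)$ of the jobs in (\ref{eq:busy}) have deadlines in $(r+k,d]$.
They are released before $r$, so their windows have length at least
$k+2>2b/K>D/(2K)$. These jobs are witnesses.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:groups}}
Let $D^*$ be the least $D$ with $T_D(c)\ge G+66L$, or $\infty$ if there is none. We
divide the exposed jobs $e$ into three cases according to $D(e)$, and count the
groups met in each case.

\pcase{Case 1: $D(e)=L$}
Here $w_e\le L$ and $x<d_e<x+2L$. The number of groups is at most
$\sum_{2^g\le L}(2+2L/2^g)=O(K)$.

\pcase{Case 2: $L<D(e)<D^*$}
Fix a value $D$ of $D(e)$ that occurs, and let $U$ be as above. By
Lemma~\ref{lem:witness}, $2D/K<w_e\le D$, so there are $O(\log K)$ possible scales. Fix
a scale $g$ as well. A job with deadline $t$ can be a witness of $e$ only if
$t\le d_e<t+2^{g+1}$, so it serves at most three groups. Every group under
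consideration is served by at least $2D/L$ witnesses. Hence $n_U\ge2D/L$, and by
(\ref{eq:marks}) the number of groups is at most
$$3n_UL/(2D)\le5\mu_D(c).$$
Since $\sum_{D<D^*}\mu_D(c)<G+66L$, summing over $g$ and $D$ gives
$O(G\log K)=O(K\log^3K)$ groups.

\pcase{Case 3: $D(e)>L$ and $D(e)\ge D^*$}
Now $D^*$ is finite. If the step changes a counter, put $H=D^*$. If it adds or drops a
job $f$, let $H$ be the least power of two with $H\ge\max\{D^*,w_f\}$. In both cases
$D(e)\ge H$.

No job is extra at a time $d\ge t_H(c)$. For a change of a counter this follows from
(\ref{eq:index}), since all indices are below $66L$. For an added or dropped job $f$
it follows from $\tau_f\le t_H(c)$. Thus $x<d_e<x+2H$.

By Lemma~\ref{lem:witness}, the scale $g$ of $e$ satisfies $2^g>H/K$. The scales with
$H/K<2^g\le4KH$ contribute at most $\sum_g(2+2H/2^g)=O(K)$ groups. If $2^g>4KH$, then
$d_e$ is a multiple of $2H$ by {\bf R2}. There is at most one such number in
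$(x,x+2H)$, so all these jobs lie in one class. By Observation~\ref{obs:group}, they
meet $O(\log K)$ groups.
\end{proofof}

\end{document}
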